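# Rigorous Bounds on Defect Formation in the Ballistic Arrhenius Model of Molecular Beam Epitaxy

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bounds on the defect density are proved for films grown by ballistic deposition and Arrhenius hopping on one- and two-dimensional substrates. Simulations have suggested that faster diffusion only postpones a sudden nucleation of defects, and that the substrate dimension controls their final density. We show that the limit of fast diffusion is decided instead by whether atoms can hop upward. With detailed balance, the defect density tends to one, from the first layer on. Without upward hops, its saturated value is at most a constant divided by a hopping rate. Both bounds are uniform in the substrate size. On a fixed substrate without upward hops, the saturated density is exactly zero above a finite temperature.

---

The formation of voids in films grown by Molecular Beam Epitaxy (MBE) has long been studied by simulation [1–5], partly because low temperature epitaxy is observed to break down at a finite thickness [6]. Das Sarma, Lanczycki, Ghaisas and Kim [1] combined ballistic deposition with Arrhenius hopping on substrates of dimension $d'=1$ and $2$. They found that defects appear abruptly, at a thickness that rises exponentially with temperature, and trigger a crossover to Kardar-Parisi-Zhang (KPZ) scaling [7]. They concluded that the saturated defect density falls monotonically to zero with temperature in $d'=1$, but is about $2/3$ at all temperatures in $d'=2$, with or without upward hops. Later, di Caprio and Aarão Reis [5] simulated a related $d'=1$ model, with no lateral sticking and no detachment, and saw the porosity rise again at high temperature. The rigorous results on ballistic deposition known to us [8] concern atoms that never move after landing.

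This article gives bounds for the model of Ref. [1] that follow exactly from its master equation. They reach hopping rates, sizes and times that simulations cannot.

Our main result is that neither the ever growing defect-free thickness nor the contrast between dimensions survives when diffusion is fast. In both dimensions the defect density tends to one if hopping obeys detailed balance, and its saturated value tends to zero if upward hops are forbidden. Ref. [1] also froze all atoms with four or more bonds. With that cutoff and no upward hops, we prove a sharp difference between dimensions on any fixed substrate. In $d'=1$ the defect density vanishes above a finite temperature. In $d'=2$ it never vanishes, although it drops below $2/3$.

We use a square ($d'=1$) or simple cubic ($d'=2$) lattice with $A=L^{d'}$ columns, $L\ge3$, and periodic lateral boundaries. The site in column $x$ at level $z$ is $(x,z)$. An immobile substrate fills all levels $z\le0$, and the film is empty at $t=0$. Let $h(x)$ be the highest occupied level of column $x$. Each column receives atoms at unit rate, and an arriving atom sticks at level

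$$\ell(x)=\max\{h(x)+1,\ h(y)\text{ for } y \text{ adjacent to } x\}.\tag{1}$$

With $\bar h(t)$ the ensemble average of $h(x)$, the defect density is, as in Ref. [1],

$$DD(t)=1-t/\bar h(t).\tag{2}$$

Upper and lower bounds on its saturated value $DD_\infty$ refer to the upper and lower limits as $t\to\infty$.

An atom with $n$ occupied nearest neighbor (NN) sites, or bonds, attempts hops at rate

$$R_n=R_1e^{-(n-1)J},\qquad J\ge0.\tag{3}$$

Each attempt selects at random one of the $\kappa$ nearest and next-nearest sites, where $\kappa=8$ in $d'=1$ and $18$ in $d'=2$. It succeeds if that site is vacant and every atom still has a bond afterwards. Ref. [1] requires a bond at the landing site but assigns no rate to an atom left without one, and our rule prevents that situation. We write $\Omega$ for the set of finite configurations in which every atom has a bond.

The parameters of Ref. [1], for one layer deposited per second, are $J=0.3\,{\rm eV}/k_BT$ and $R_1=(d'k_BT/{\rm h})\,e^{-1.3\,{\rm eV}/k_BT}$, with ${\rm h}$ Planck's constant. By the *cutoff* we mean the further choice $R_n=0$ for $n\ge4$ made there. It breaks detailed balance, since an atom can then enter a site it cannot leave. We use Eq. 3 for all $n$ unless the cutoff is mentioned.

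We begin with the model in which hops go both up and down. Define the increasing function

$$G(u)=-\ln(1-u)-\frac{u\ln u}{1-u}\ \le\ 1-\ln(1-u),\qquad 0<u<1 .$$

*For every $L$, $R_1$ and $t>0$,*

$$G\big(DD(t)\big)\ \ge\ \ln\tfrac32-d'J-\frac{1+\ln(1+t)}{t}.\tag{4}$$

*Moreover, if $s\ge1$ and $R_1\ge3\kappa s^2e^{2s+2(2d'+1)J}$, then for every $L$ and every $t\ge1$,*

$$DD(t)\ \ge\ 1-e^{3+d'J}/s.\tag{5}$$

By Eq. 4, no amount of diffusion makes a weakly bonded film compact: $DD_\infty>0.11$ for small $J$. In Eq. 5 we may take $s\sim\frac12\ln R_1$. Hence $DD\to1$ both as $T\to\infty$ and as the deposition rate goes to zero at any fixed $T>0$. No defect-free initial film remains in either limit.

The proof starts from an entropy balance of the kind used for growing copolymers and assemblies [9]. Let $p(\eta)$ be the probability of configuration $\eta$, let $S=-\sum p\ln p$, and let $B(\eta)$ count the bonds involving deposited atoms. The rate $c$ of a hop $\eta\to\eta'$ and the rate $c'$ of its reverse obey $c/c'=e^{J[B(\eta')-B(\eta)]}$. Fix a column $x$, and let $D\eta$ be the result of one deposition there. The map $D$ is one-to-one, because the new atom is the top of its column.

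To keep all sums finite, we forbid moves above a level $Z$ and let $Z\to\infty$ at the end. The resulting errors in the estimates of $\sigma$ and $\Pi$ below are bounded by a constant times the probability that some atom lies within a fixed distance of $Z$. No height exceeds the total number of deposition and hop attempts, which has finite mean. The errors therefore vanish uniformly up to time $t$, the mean height and mass converge, and we suppress $Z$.

The master equation and translation invariance give

$$\frac1A\frac{d}{dt}\big(S+J\langle B\rangle\big)\ \ge\ \sigma+\Pi+J,\tag{6}$$

where

$$\sigma=\sum_\eta p(\eta)\ln\frac{p(\eta)}{p(D\eta)},\qquad 
\Pi=\frac1A\sum_{\{\eta,\eta'\}}(pc-p'c')\ln\frac{pc}{p'c'}\ \ge0 .$$

The second sum runs over unordered pairs joined by a hop, with $p=p(\eta)$ and $p'=p(\eta')$. The last term of Eq. 6 appears because every arriving atom makes at least one bond.

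Next we bound $S$ from above. A column is specified by its number of atoms and the length of the vacant gap under each. For any normalized trial distribution $q$ we have $S\le-\langle\ln q\rangle$. Take independent columns, a geometric law of mean $t$ for the number of atoms, and the law $(1-u)u^j$ for each gap, with $u=DD(t)$. The mean total gap length is $\bar h-t=tu/(1-u)$, so

$$S/A\le tG(u)+1+\ln(1+t).$$

Also $\langle B\rangle\le(d'+1)At$. Integrating Eq. 6 gives

$$G\big(DD(t)\big)\ \ge\ \frac1t\int_0^t(\sigma+\Pi)\,dt'-d'J-\frac{1+\ln(1+t)}{t}.\tag{7}$$

It remains to bound $\sigma+\Pi$ from below. Let $F_1=D\Omega$ and $F_2=D^2\Omega\subset F_1$ have probabilities $p_1$ and $p_2$. Note that $D\eta\in F_2$ exactly when $\eta\in F_1$. Let the function $g$ equal $g_1>0$ on $F_1\setminus F_2$ and $g_2>0$ on $F_2$. Apply $\ln Y\ge1-1/Y$ to $Y=p(\eta)/[g(D\eta)p(D\eta)]$ and average over $\eta$:

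$$\sigma\ \ge\ 1+(1-p_1)\ln g_1+p_1\ln g_2-g_1(p_1-p_2)-g_2p_2.\tag{8}$$

On $F_1$, column $x$ is at least as high as its neighbors, and on $F_2$ it is strictly higher. Thus $F_2$ at $x$ excludes $F_1$ at an adjacent column, so $p_2\le1-p_1$. The choice $g_1=1$, $g_2=3/2$ now gives

$$\sigma\ge\tfrac12(1-p_1)+p_1\ln\tfrac32\ge\ln\tfrac32,$$

which proves Eq. 4. The argument is unchanged if $\Omega$ contains only films connected to the substrate. Eq. 4 therefore also holds when detachment is forbidden.

For Eq. 5 we take $g_1=s$ and $g_2=se^s$, which gives

$$\sigma\ \ge\ 1+\ln s-se^sp_2.\tag{9}$$

We show that $p_2$ is small unless $\Pi$ is large, because two atoms deposited in succession form a dimer that can climb away. Controlling probabilities by entropy production is the method of Ref. [10], and transport by a mobile pair is familiar from constrained lattice gases [11].

Let $x'$ be the neighbor of $x$ in a fixed lattice direction. For $\xi\in\Omega$ with landing level $\ell=\ell(x)$, and $k=0,1,2,\dots$, set

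$$\xi_k=\xi\cup\{(x,\ell+k),(x,\ell+k+1)\},$$
$$\xi_{k+1/2}=\xi\cup\{(x,\ell+k+1),(x',\ell+k+1)\}.$$

The configurations $\xi_0$ make up $F_2$. In $\xi$, column $x$ and its neighbors are empty above $\ell$. Hence $\xi_0\to\xi_{1/2}\to\xi_1\to\cdots$ is a sequence of allowed hops.

Each hop occurs in at most one such sequence, and only once. Indeed, the two columns involved identify $x$, and the end of the hop with the moving atom in column $x$ has integer index. Removing the top two atoms of that column then recovers $\xi$ and $k$.

Put

$$\phi_j(\xi)=\big\{p(\xi_j)\,e^{J[B(\xi)+1-B(\xi_j)]}\big\}^{1/2}.$$

Suppose the atoms that stay put in the hop $\xi_j\to\xi_{j+1/2}$ have $B_*$ bonds without the moving atom. By Eq. 3, $pc$ and $p'c'$ equal $\phi_j^2$ and $\phi_{j+1/2}^2$ times the common factor $(R_1/\kappa)e^{J[B_*-B(\xi)]}\ge R_1/\kappa$. Since $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$,

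$$\Pi\ \ge\ \frac{4R_1}{\kappa}\sum_\xi\sum_j(\phi_{j+1/2}-\phi_j)^2,\tag{10}$$

where $j=0,\frac12,1,\dots$.

For integer $k\ge1$ the dimer touches nothing else, so $\phi_k^2=p(\xi_k)$. These configurations are all distinct, so their probabilities sum to at most one. For $k=0$ the dimer has at most $2d'+1$ bonds to $\xi$, so $\phi_0^2\ge e^{-(2d'+1)J}p(\xi_0)$. For integers $1\le k\le K$, the Cauchy-Schwarz inequality gives

$$\phi_0^2\le2\phi_k^2+4K\sum_j(\phi_{j+1/2}-\phi_j)^2 .$$

Averaging over $k$ and summing over $\xi$, we obtain

$$e^{-(2d'+1)J}p_2\ \le\ \frac2K+\frac{\kappa K}{R_1}\,\Pi.\tag{11}$$

Let $M=se^{s+(2d'+1)J}$ and $K=\lceil2M\rceil\le3M$. By hypothesis $R_1\ge3\kappa M^2$, so Eq. 11 gives $se^sp_2\le1+\Pi$. Eq. 9 then gives $\sigma+\Pi\ge\ln s$. Insert this in Eq. 7, where the last fraction is less than $2$ for $t\ge1$, and use $G(u)\le1-\ln(1-u)$. This proves Eq. 5.

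We turn to the second model of Ref. [1], in which upward hops are rejected. Our results are as follows.

1. *Let $\epsilon=56/R_3$ in $d'=1$ and $\epsilon=450/R_5$ in $d'=2$. For all $L$, $t>0$ and $\epsilon\le\delta<1$,*

$$DD(t)\ \le\ \delta+\frac{\ln(1/\delta)}{\delta\,t},\qquad\text{and so}\qquad DD_\infty\le\epsilon.\tag{12}$$

2. *There is a constant $C_0$, depending only on $d'$, such that if $R_{2d'+1}\ge C_0L^{2d'+2}$, the mean total number of defects stays bounded for all time. In particular, $DD_\infty=0$.*

3. *In $d'=1$, items 1 and 2 also hold with the cutoff. In $d'=2$ with the cutoff, $DD_\infty>0$ for every $L$ and $T$, with or without upward hops. Without them, and for $R_3\ge228$, every $L$ has*

$$DD_\infty\le1-1/e<2/3.\tag{13}$$

For the parameters of Ref. [1], $\epsilon$ is about $0.01$ at $1000$ K in $d'=1$ and below $0.01$ at $1400$ K in $d'=2$. A late burst of defects is then impossible, however large the substrate and however long the growth. Eq. 13 applies above $860$ K.

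The upper bounds rest on a geometric fact. Call an atom *loose* if it has at most $2d'+1$ bonds and an allowed downward hop. A loose atom descends at a rate of at least $r=R_{2d'+1}/\kappa$.

*Descent property. Suppose $(y,z)$ is occupied and $(x,z-1)$ is vacant, where $y$ equals $x$ or is adjacent to it. Then there is a loose atom on level $z$, $z+1$ or $z+2$, within three lateral steps of $x$.*

To prove it, call a singly bonded atom a *leaf*. A *target* of an atom $a$ is a vacant nearest or next-nearest site, one level lower, that touches an atom other than $a$. A hop to a target cannot leave the atom under $a$ unbonded, since that atom touches the target. The hop can thus be blocked only by a leaf on top of $a$ or at its side.

A leaf at the side of $a$ is itself loose. It can hop to the site under $a$ if that is vacant, and otherwise it can hop straight down. Hence:

($*$) If $a$ has a target, a vacant NN site and no leaf on top, then $a$ or a leaf at its side is loose.

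First let $y=x$, so that the atom $a$ at $(x,z)$ has a vacancy under it.

Suppose $a$ has a lateral neighbor $a'$. Then $a$ has a target: the site under $a'$ if that is vacant, and otherwise the site under $a$. If no leaf sits on $a$, apply ($*$) to $a$. If one does, the site above $a'$ is vacant and the site under $a$ is a target of $a'$, so apply ($*$) to $a'$.

Suppose instead that $a$ has no lateral neighbor. It then hangs from an atom $b$ above it, and the sites beside $a$ are targets of $b$. If the site above $b$ is vacant, apply ($*$) to $b$. Otherwise that site holds an atom $c$, and there are two possibilities. If $b$ has a lateral neighbor $b'$, the site under $b'$ is a target of $b'$, and any atom on top of $b'$ also touches $c$, so ($*$) applies to $b'$. If $b$ has no lateral neighbor, either $c$ is a leaf and can hop down beside $b$, or ($*$) applies to $b$.

In all these cases the loose atom is within two lateral steps of $x$.

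Now let $y\ne x$. If $(x,z)$ is occupied or $(y,z-1)$ is vacant, the preceding argument applies in column $x$ or $y$. Otherwise $(x,z-1)$ is a target of the atom at $(y,z)$. A leaf on top of that atom can hop to $(x,z)$, and if there is none ($*$) applies. This proves the descent property.

For item 1 we use exponential weights, a device familiar from biased lattice dynamics [12]. Let $w_z=(1-\delta)^{-z}$ and $\alpha=\delta/(1-\delta)$, so that $w_{z+1}-w_z=\alpha w_z$. Let $\Phi_x$ be the sum of $w_z$ over the occupied sites of column $x$, substrate included, and let $\Phi=\sum_x\Phi_x$. Deposition at $x$ raises $\Phi$ by $w_{\ell(x)}$. A lateral hop leaves it unchanged, and a downward hop from level $z$ lowers it by $\delta w_z$.

If column $x$ has no vacancy below level $\ell=\ell(x)$, then $w_\ell=\alpha\Phi_x$. Otherwise let $(x,z-1)$ be the highest such vacancy. Levels $z,\dots,\ell-1$ of the column are filled, so

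$$w_\ell=w_z+\alpha\sum_{z\le k<\ell}w_k\ \le\ w_z+\alpha\Phi_x.\tag{14}$$

If $z<\ell$, then $(x,z)$ is occupied. If $z=\ell$, Eq. 1 shows that $(y,z)$ is occupied for some adjacent $y$. In both cases the descent property supplies a loose atom of weight at least $w_z$ within three steps of $x$.

A given atom is within three steps of at most $m$ columns, where $m=7$ in $d'=1$ and $25$ in $d'=2$. Writing $\mathcal L\Phi$ for the expected rate of change of $\Phi$ in a given configuration, we have

$$\mathcal L\Phi\ \le\ \alpha\Phi+(m-r\delta)\sum_{\text{loose atoms}}w_z\ \le\ \alpha\Phi,\tag{15}$$

because $m/r=\epsilon\le\delta$. Since $\Phi\ge0$ and $\Phi(0)=A/\delta$, it follows that $\langle\Phi\rangle\le Ae^{\alpha t}/\delta$. Now $\Phi_x\ge w_{h(x)}$, so Jensen's inequality and $-\ln(1-\delta)\ge\delta$ give

$$\bar h(t)\ \le\ \frac{t}{1-\delta}+\frac{\ln(1/\delta)}{\delta}.\tag{16}$$

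Together with $\bar h\ge t$, this proves Eq. 12.

For item 2, let $C$ denote constants depending only on $d'$, and let $H=\max_xh(x)$. Let $P_z$ count the atoms above level $z$, and let $Q_z$ count the vacant sites on levels $1,\dots,z$. The levels where both are positive form an interval $I$. Unless $I$ is empty, it runs from the lowest incomplete level to $H-1$. Define

$$f_z=P_z+Q_z,\qquad\gamma=\frac1{AL},\qquad\Psi=\sum_{z\in I}e^{\gamma f_z}.\tag{17}$$

The increment $f_z-f_{z-1}$ is $-A$ on a full level, $+A$ on an empty level, and in between otherwise.

Call $z$ *active* if level $z+1$ contains a loose atom. Active levels belong to $I$. If $z$, $z+1$ and $z+2$ are all inactive, the descent property shows that level $z$ contains the site under each atom of level $z+1$, together with that site's lateral neighbors.

Consider a maximal run $[z_1,z_2]$ of inactive levels in $I$. Apart from its last level, it therefore consists of full levels, then at most $d'L$ partly filled levels, then empty levels. Since $\gamma A=1/L$, summing the two geometric series and the middle terms gives

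$$\sum_{z=z_1}^{z_2}e^{\gamma f_z}\le CL\,\big(e^{\gamma f_{z_1-1}}+e^{\gamma f_{z_2+1}}\big).$$

If the run starts at the bottom of $I$, it has no full levels and the first term may be dropped. If it ends at the top of $I$, the nesting of levels continues up to $H$, so it has no empty levels and the second term may be dropped. If it does both, $I$ has at most $d'L$ levels and $\Psi\le CL$. Each remaining endpoint is active and borders at most two runs. Hence

$$\Psi\ \le\ CL\Big(1+\sum_{z\ \rm active}e^{\gamma f_z}\Big).\tag{18}$$

A hop from level $z+1$ to $z$ lowers $f_z$ by $2$ and changes no other term, so it lowers $\Psi$ by at least $\gamma e^{\gamma f_z}$. Lateral hops have no effect. A deposition raises each $f_z$ by at most $1$ and can add only the level $H$ to $I$, so it raises $\Psi$ by at most $C(\Psi+1)$. Using Eq. 18,

$$\mathcal L\Psi\ \le\ CA(\Psi+1)-r\gamma\Big(\frac{\Psi}{CL}-1\Big).\tag{19}$$

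When $r$ exceeds a large enough multiple of $A^2L^2$, the right side is at most $-\Psi$ plus a constant. Then $\langle\Psi\rangle$ is bounded in time. The number of defects is at most $Q_{H-1}\le\Psi/\gamma$, which proves item 2.

In $d'=1$ loose atoms have at most three bonds, so neither proof is affected by the cutoff. In $d'=2$ the cutoff freezes every complete layer, since each of its atoms has four lateral bonds.

To use this, start from any configuration of maximum height $H$ and consider the following event in a unit time interval. No hop is attempted from levels $H,\dots,H+3$, and exactly $3A-1$ atoms arrive, in a prescribed order. The first lands on a highest column, and the next $A-1$ complete level $H+1$ by lateral sticking. The next $A-1$ fill level $H+2$ except for one site. The last $A$ fill level $H+3$, ending above that site.

This event has a probability of at least some $\pi_0(L,T)>0$, whatever the starting configuration. It seals a vacancy forever between two frozen layers. Thus $A(\bar h-t)\ge\pi_0\lfloor t\rfloor$ and $DD_\infty>0$, with or without upward hops.

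For Eq. 13, use $\Phi$ with $w_z=e^z$. Let $\nu(y)\le4$ count the columns adjacent to $y$ with height at most $h(y)-2$. By Eq. 1,

$$\sum_xw_{\ell(x)}\le\sum_y\big[e+\nu(y)\big]\,w_{h(y)}.\tag{20}$$

Let $a$ be the top atom of column $y$. If $\nu(y)=0$, the summand is at most $e\Phi_y$. If $\nu(y)\ge1$ and $a$ has four or more bonds, then $\nu(y)=1$ and the site under $a$ is occupied. The summand is then $e(w_{h(y)}+w_{h(y)-1})\le e\Phi_y$.

In the remaining case, $\nu(y)\ge1$ and $a$ has at most three bonds. It has a target in the low adjacent column if the site under it is occupied. Otherwise it has a lateral neighbor, and hence a target as shown above. By ($*$), $a$ or a leaf at its side descends at a rate of at least $R_3/18$. We assign the excess, at most $4w_{h(y)}$, to that atom.

Each atom is assigned at most two columns, and $(R_3/18)(1-1/e)\ge8$ for $R_3\ge228$. Hence $\mathcal L\Phi\le e\Phi$. Jensen's inequality gives $\bar h\le et+\frac12$, which completes the proof of item 3.

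These results have limits. At one layer per second they become informative only above the range of 450–700 K simulated in Ref. [1]. They contradict the extrapolation of those data to all temperatures, but not the data themselves. We have not derived the nucleation seen in that range, nor any scaling exponent. Item 2 does remove the excess growth velocity from which KPZ behavior was inferred, but our threshold for it grows with $L$. Eq. 5 is useful only as a limit, because it approaches one logarithmically. It also requires that clusters can detach, as the hopping rule stated in Ref. [1] permits. Eqs. 4 and 5 are not proved with the cutoff, and we do not know whether $DD_\infty\to0$ for $d'=2$ with the cutoff and no upward hops.

In summary, we have determined the fast diffusion limit of the saturated defect density in the ballistic Arrhenius model, uniformly in the substrate size. In both dimensions it is one with detailed balance and zero without upward hops. On a fixed substrate without upward hops, the number of defects stays bounded on average forever above a finite temperature. Freezing four-bonded atoms destroys this regime in $d'=2$ and leaves it intact in $d'=1$.
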